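# Prismatic Dieudonné theory by explicit equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the theorem of Anschütz and Le Bras that $p$-divisible groups over a quasi-syntomic ring are anti-equivalent to admissible prismatic Dieudonné crystals. We write down polynomial equations for the $p$-torsion of the group attached to a crystal, and verify them by tilting and Hensel's lemma. The proof covers all primes and all quasi-syntomic rings. It uses no earlier classification of $p$-divisible groups, not even over a perfect field.

## 1. Introduction

### 1.1. The theorem

A ring $R$ is *quasi-syntomic* if it is $p$-complete, has bounded $p^\infty$-torsion, and $L_{R/\mathbb Z_p}$ has $p$-complete Tor-amplitude in $[-1,0]$. Its small quasi-syntomic site carries the prismatic structure sheaf $\mathcal O^{\rm pris}$, with Frobenius $\varphi$ and invertible ideal $\mathcal I$. The structure sheaf is $\mathcal O=\mathcal O^{\rm pris}/\varphi^{-1}(\mathcal I)$.

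Following [ALB], an *admissible prismatic Dieudonné crystal* is a finite locally free $\mathcal O^{\rm pris}$-module $\mathcal M$ with a semilinear endomorphism $\varphi$ such that:

1. the cokernel of $\varphi^*\mathcal M\to\mathcal M$ is killed by $\mathcal I$;
2. the image $\mathcal F$ of $\varphi:\mathcal M\to\mathcal M/\mathcal I\mathcal M$ is a finite locally free $\mathcal O$-module, and $(\mathcal O^{\rm pris}/\mathcal I)\otimes_{\mathcal O}\mathcal F\to\mathcal M/\mathcal I\mathcal M$ is injective.

These form a category $\mathrm{DM}^{\rm adm}(R)$.

**Theorem A** (Anschütz–Le Bras). *Let $R$ be quasi-syntomic. For every $p$-divisible group $G$ over $R$, the sheaf $\mathcal M(G)=\mathcal Ext^1(G,\mathcal O^{\rm pris})$ lies in $\mathrm{DM}^{\rm adm}(R)$. The functor $G\mapsto\mathcal M(G)$ is an anti-equivalence from $p$-divisible groups over $R$ to $\mathrm{DM}^{\rm adm}(R)$.*

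### 1.2. Previous proofs

The original proof [ALB] establishes admissibility using Raynaud's embedding theorem, the prismatic cohomology of abelian schemes, and comparisons with earlier Dieudonné functors. Full faithfulness is reduced to the identification of the syntomic sheaf $\mathbb Z_p(1)$ with $T_p\mathbb G_m$ [BMS, BL]. Essential surjectivity is reduced to the classification over perfectoid rings [La, SW].

Mondal [Mo] replaced abelian schemes by a computation with the cotangent complex of $BG$, and reproved the theorem in terms of $F$-gauges.

Gardner and Madapusi [GM] proved a classification over all $p$-adic bases; see [MM] for its translation into Theorem A. They construct the inverse functor as syntomic cohomology and prove its representability by derived algebraic geometry. They also use the computation of $\mathbb Z_p(1)$, Grothendieck's smoothness theorem for truncated Barsotti–Tate groups (or a classification of Lau), and results of crystalline Dieudonné theory.

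Hoff and Lau [HL] classify $p$-divisible groups over all $p$-nilpotent rings by a different category, that of sheared displays. They construct the group first in characteristic $p$ and then by deformation. Their equivalence uses the crystalline Dieudonné functor, the classification over perfect rings, and Grothendieck–Messing theory.

### 1.3. What is new

The new step is Theorem B in §4. Locally, a crystal of rank $h$ is given by an invertible matrix, and its $\varphi$-equivariant maps to $\mathcal O^{\rm pris}$ are the solutions of a semilinear system. We show that modulo $p$ this system has the same solutions as the polynomial system

$$Z_i=\Big(\sum_{j\le r}\beta_{ij}\,\frac{Z_j}{p^{1/p}}+\sum_{j>r}\beta_{ij}Z_j\Big)^p,\qquad 1\le i\le h,$$

which, after clearing denominators, defines a finite free algebra of rank $p^h$. This constructs the inverse functor directly, a step described as apparently difficult at the end of [ALB, §4.9].

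The proof is simpler than the earlier ones in that it needs none of the following:

- a classification over fields, perfect rings or perfectoid rings;
- crystalline Dieudonné theory, Grothendieck–Messing theory, or smoothness of the stack of truncated Barsotti–Tate groups;
- the theorem $\mathbb Z_p(1)=T_p\mathbb G_m$, or compatibility of $\mathcal M$ with duality;
- abelian schemes, prismatization, or representability theorems for stacks.

The inputs, listed in §2, are foundational properties of prisms and of $p$-divisible groups. No result of [ALB] is used. We do not recover the results of [GM, HL] over more general bases.

Several ideas are borrowed. Equations of this kind over discrete valuation rings are due to Breuil [Br] for $p>2$; see also Faltings [Fa] and Abrashkin [Ab]. Normal bases come from Zink [Zi]. Contraction by the divided Frobenius is a standard device, used for example in [BMS, §7]. Section 3.1 is an elementary form of Mondal's computation. The adjunction in §6 is Mathew's [ALB, §4.8]. Constructing the inverse functor first is the strategy of [GM] and [HL].

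## 2. Preliminaries

Put
$$O=\mathbb Z_p[p^{1/p^\infty}]^\wedge,\qquad \pi=p^{1/p},\qquad t=(p,p^{1/p},\dots)\in O^\flat,\qquad d=[t]^p-p\in W(O^\flat).$$

In this paper a *qrsp ring* is a quasi-regular semiperfectoid $O$-algebra. Equivalently, it is an $O$-algebra $S$ which is a quasi-syntomic ring and for which Frobenius is surjective on $S/p$. A "qrsp $R$-algebra" need not be flat over $R$.

Every quasi-syntomic ring has a cover by a qrsp ring, and the Čech nerve of such a cover consists of qrsp rings [BMS, §4.4]. Hence a quasi-syntomic algebra over a qrsp ring is determined by its points in qrsp rings. Finite projective modules descend along quasi-syntomic covers, by flat descent modulo each $p^n$. So do finite locally free schemes and $p$-divisible groups.

### 2.1. Inputs on prisms

**(P1) The initial prism** [BS, §7, especially Prop. 7.10]. For $S$ qrsp there is an initial prism $(\Delta_S,(d))$ with a map $\iota:S\to\Delta_S/d$. It is bounded, and $\mathcal O^{\rm pris}(S)=\Delta_S$. It agrees with derived prismatic cohomology over $(W(O^\flat),(d))$, a functor which commutes with completed sifted colimits. For $S$ perfectoid, $\Delta_S=W(S^\flat)$. In general $\Delta_S$ is an algebra over the perfect prism $W(S^\flat)$.

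**(P2) The Hodge–Tate comparison.** Let $R\to S$ be a quasi-syntomic map of qrsp rings. Then $\Delta_S$ is $(p,d)$-completely flat over $\Delta_R$, and its formation commutes with base change to any qrsp $R$-algebra. The ring $\Delta_S/d$ has a functorial exhaustive increasing filtration with graded pieces
$$\Gamma^i_S(L_{S/R}[-1])\,\widehat\otimes_R\,\Delta_R/d\qquad(i\ge0).$$
These are the usual properties [BS, Construction 7.6] of the derived prismatic cohomology of $S\widehat\otimes_R\Delta_R/d$ over $\Delta_R$. That cohomology is computed by the relative prismatic site [BL, Thm. 4.3.6] (compare [BS, §15.1]), whose initial prism is $\Delta_S$. In particular $S\mapsto\Delta_S$ satisfies cohomological descent for quasi-syntomic covers.

**(P3) The first Nygaard step** [BS, Thm. 12.2]. The map $\iota$ is injective and $p$-completely faithfully flat. There is a surjection $\theta:\Delta_S\to S$, extending Fontaine's map on $W(S^\flat)$, with $\iota\theta=\varphi \bmod d$. We put
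$$N_S=\ker\theta=\varphi^{-1}(d\Delta_S).$$
The map $\varphi/d:N_S\to\Delta_S/d$ lands in the step $\mathrm{Fil}_1$ of the conjugate filtration relative to $W(S^\flat)$. The quotient by $\mathrm{Fil}_1$ is $p$-completely flat over $S$.

**(P4) The first conjugate step** [BS, Prop. 4.15, by left Kan extension]. Regard $S$ as a quotient of $W(S^\flat)$ through $\theta\varphi^{-1}$. Then $k\mapsto k/d$, for $k$ in the kernel of this quotient map, induces an isomorphism $L^\wedge_{S/W(S^\flat)}[-1]\cong\mathrm{Fil}_1$.

**Lemma 2.1.** *The ideal $N_S$ lies in the Jacobson radical of $\Delta_S$. If $x\in\Delta_S$ and $px=0$, then $\varphi(x)=0$.*

*Proof.* If $x\in N_S$, then $x^p\in(p,d)$, which gives the first claim. If $px=0$, then
$$0=\delta(px)=p^{p-1}(\varphi(x)-x^p)+\varphi(x)\delta(p)=\varphi(x)(1-p^{p-1}).\qquad\square$$

### 2.2. Inputs on $p$-divisible groups

We use Cartier duality, Frobenius and Verschiebung, the connected–étale sequence over a field, and the fact that finite locally free group schemes are syntomic. We also use two facts about a $p$-divisible group $G$ of height $h$.

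**(G1)** [Me, II.3.3.13 and II.3.3.18; Ta, §2.3]. If $p$ is nilpotent on the base, then $G$ is formally smooth and its formal completion is a formal Lie group. Moreover $\dim G+\dim G^\vee=h$.

**(G2)** [Il, §2.2]. In characteristic $p$, the two cohomology modules $H^0$ and $H^{-1}$ of the co-Lie complex of $G[p^n]$ are functorially isomorphic to $\omega_G=\mathrm{Lie}(G)^*$. The map $p:G[p^{n+1}]\to G[p^n]$ induces zero on $H^0$ and an isomorphism on $H^{-1}$.

Let $R$ be quasi-syntomic, and write $T=T_pG=\varprojlim G[p^n]=\operatorname{Spf}H$. The maps $T\to G[p^n]$ are quasi-syntomic covers. Thus $T/p^n=G[p^n]$ as sheaves, and $T_p$ is a fully faithful functor to abelian sheaves. By (G2), modulo $p$ we have, functorially in $G$,
$$L_{T/R}\cong\mathcal O_T\otimes\omega_G[1].\tag{2.1}$$

If $R$ is qrsp, then so is $H$. Indeed, modulo $p$ the relative Frobenius $F$ of $T$ is a closed immersion, because $VF=p$ is one.

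We have $G=T[1/p]/T$. Since $\mathcal O^{\rm pris}$ is derived $p$-complete, $R\mathcal Hom(T[1/p],\mathcal O^{\rm pris})=0$. Therefore
$$\mathcal M(G)=\mathcal Hom(T_pG,\mathcal O^{\rm pris}).\tag{2.2}$$

### 2.3. Normal bases

Given $0\le r\le h$, put $n_j=1$ for $1\le j\le r$, and $n_j=0$ for all other $j$. Let $R$ be qrsp and let $M$ be a $\Delta_R$-module with a semilinear endomorphism $\varphi$. A basis $e_1,\dots,e_h$ of $M$ is *normal of type $r$* if
$$\varphi(e_j)=d^{n_j}e'_j$$
for some basis $e'_1,\dots,e'_h$.

Suppose $M$ is finite projective and maps $\theta$-linearly onto a finite projective $R$-module $Q$. Then, Zariski locally on $\operatorname{Spf}R$, it has an *adapted basis*: the first $r$ vectors map to zero and the others map to a basis of $Q$. To see this, choose such a basis of $M/N_RM$ and lift it using Lemma 2.1.

**Lemma 2.2.** *A finite locally free $\mathcal O^{\rm pris}$-module $\mathcal M$ with a semilinear endomorphism lies in $\mathrm{DM}^{\rm adm}$ if and only if it locally has a normal basis.*

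*Proof.* Given a normal basis, $\mathcal F=\bigoplus_{j>r}\mathcal Oe_j'$, and both conditions of §1.1 hold.

Conversely, choose locally a basis adapted to $\mathcal M\to\mathcal F$. Then $e'_j=\varphi(e_j)/d^{n_j}$ is defined. For a local section $m$, condition 1 gives locally $dm=\sum_j a_jd^{n_j}e'_j$. Reducing modulo $d$, condition 2 shows that $d$ divides $a_j$ for $j>r$. Dividing by $d$, we see that the $e'_j$ generate $\mathcal M$. Hence they form a basis. $\square$

## 3. The module of a $p$-divisible group

Let $R$ be qrsp and let $G$ have height $h$. By (2.2), the module $M(G)=\mathcal M(G)(R)$ consists of the primitive elements of $\Delta_H$. Put $\Lambda=\Delta_R/(p,d)$, regarded as an $R$-algebra through $\iota$.

### 3.1. Local freeness

**Proposition 3.1.** *The $\Delta_R$-module $M(G)$ is finite projective of rank $h$. Its formation commutes with base change to any qrsp $R$-algebra. There is a functorial exact sequence*
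$$0\to\mathrm{Lie}(G^\vee_\Lambda)\to M(G)\otimes\Lambda\to\omega_{G_\Lambda}\to0.\tag{3.1}$$

*Proof.* Consider the complex
$$K=\big[\Delta_T\to\Delta_{T^2}\to\Delta_{T^3}\oplus\Delta_{T^2}\big]$$
in degrees $0,1,2$, with differentials
$$\psi\mapsto\psi(x)+\psi(y)-\psi(x+y),$$
$$\kappa\mapsto\big(\kappa(y,z)-\kappa(x+y,z)+\kappa(x,y+z)-\kappa(x,y),\ \ \kappa(x,y)-\kappa(y,x)\big).$$
Then $H^0(K)=M(G)$.

Call a three-term complex $K'$ of flat modules *good* if $H^1(K'\otimes Q)=0$ for every module $Q$. In that case $Q\mapsto H^0(K'\otimes Q)$ is exact and commutes with direct sums. Hence $H^0(K')$ is flat, and $H^0(K'\otimes Q)=H^0(K')\otimes Q$.

*The graded complex.* Write $\omega=\omega_{G_\Lambda}$. By (P2) and (2.1), $K\otimes\Lambda$ is filtered, and its associated graded is the analogous complex for the Hopf algebra $\mathcal O(T_\Lambda)\otimes\Gamma(\omega)$. This Hopf algebra is the union of the finite projective coalgebras $\mathcal O(G_\Lambda[p^n])\otimes\Gamma^{\le n}(\omega)$. Their dual algebras are
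$$A_n=\mathcal O(G_\Lambda^\vee[p^n])\otimes\mathrm{Sym}(\omega^*)/\mathrm{Sym}^{>n}.$$
Thus $Y=\varinjlim\operatorname{Spec}A_n$ is the product of $G^\vee_\Lambda$ with the formal completion of a vector bundle. It is formally smooth by (G1).

A cocycle in degree $1$ with coefficients in $Q$ is, for some $n$, a symmetric Hochschild cocycle $\kappa:A_n\otimes A_n\to Q$. Here $A_n$ acts on $Q$ through its augmentation. The rule
$$(a,q)(a',q')=(aa',\ aq'+a'q+\kappa(a,a'))$$
makes $A_n\oplus Q$ a commutative square-zero extension of $A_n$. By formal smoothness, the projection $A_m\to A_n$ lifts to an algebra map $A_m\to A_n\oplus Q$ for some $m\ge n$. The second component of this map exhibits $\kappa$ as a coboundary.

So the graded complex is good. Its $H^0$ is the tangent space of $Y$ at the origin. This is $\mathrm{Lie}(G^\vee_\Lambda)\oplus\omega$, with the two summands in filtration degrees $0$ and $1$.

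*Lifting.* By induction along the filtration, $K\otimes\Lambda$ is good, and its $H^0$ is an extension of $\omega$ by $\mathrm{Lie}(G^\vee_\Lambda)$. Filtering coefficient modules by powers of $(p,d)$ shows that $K/(p,d)^n$ is good over $\Delta_R/(p,d)^n$. Its $H^0$ is flat, and is finite projective of rank $h$ modulo a nilpotent ideal. It is therefore finite projective of rank $h$. It also commutes with base change. Passing to the limit over $n$ and using base change in (P2) proves the proposition. $\square$

### 3.2. Admissibility

**Proposition 3.2.** *Zariski locally, $M(G)$ has a normal basis of type $\dim G$. If $R$ is a perfect field, the subspace $\mathrm{Lie}(G^\vee)$ in (3.1) is the image of $\varphi$.*

*Proof.* Write $M=M(G)$. By Cartier duality, the primitive elements of $H$ form the module $\mathrm{Lie}(G^\vee)$. So $\theta:\Delta_H\to H$ induces
$$\theta:M\to\mathrm{Lie}(G^\vee).$$
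Its kernel is $\varphi^{-1}(dM)$, since $d$ is a nonzerodivisor on the terms of $K$.

First let $R$ be a perfect field, so that $d=-p$. By initiality, $\varphi$ on $\Delta_H$ is induced by the Frobenius of $H$. Thus $F=M(F_G)$ is the linearization of $\varphi$ on $M$. With $V=M(V_G)$ we have $FV=p$ and $VF=p$. It follows that $pM\subset\varphi(M)$, and that $\ker V=\operatorname{im}F$ on $M/p$.

On $\mathrm{Lie}(G^\vee)\subset M/p$, the map $V$ is the differential of $V_G^\vee=F_{G^\vee}$, which is zero. Hence $\mathrm{Lie}(G^\vee)$ lies in the image of $\varphi$. But $\varphi \bmod p=\iota\theta$ takes values in $\mathrm{Lie}(G^\vee)$. This proves the last assertion, and shows that $\theta$ is onto.

For general $R$, the residue fields at maximal ideals are perfect of characteristic $p$. So $\theta$ is onto by base change and Nakayama's lemma. Choose locally a basis $e_j$ adapted to $\theta$. Then $r=h-\dim G^\vee=\dim G$. Put $e_j'=\varphi(e_j)/d^{n_j}$.

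By Lemma 2.1, it suffices to check that the $e'_j$ generate $M$ when $R$ is a perfect field. For $m\in M$, write $pm=\varphi(m')$. Then $m'\in\ker\theta$, so $m'$ is a linear combination of $e_1,\dots,e_r,pe_{r+1},\dots,pe_h$. Hence $m$ is a linear combination of the $e'_j$. $\square$

Together with Lemma 2.2, these two propositions prove the first assertion of Theorem A.

## 4. The equations

Let $R$ be qrsp and fix $0\le r\le h$. Let $B=(b_{ij})$ be an $h\times h$ matrix over $\Delta_R$, and let $c\in\Delta_R^h$. For a qrsp $R$-algebra $S$, put
$$P(S)=N_S^r\oplus\Delta_S^{h-r},\qquad \Phi(z)=\big(\varphi(z_j)/d^{n_j}\big)_j,$$
$$\lambda:P(S)\to\Delta_S^h,\qquad \lambda(z)=z-B\Phi(z),$$
$$\mathrm{Sol}_c(S)=\{z\in P(S)/p:\ \lambda(z)=c\text{ in }(\Delta_S/p)^h\}.$$
Here and below, the exponents $r$, $h-r$ and $h$ on a module denote direct sums. By Lemma 2.1,
$$P(S)[p]=\Delta_S[p]^h,\quad\text{and }\lambda\text{ is the identity on this group.}\tag{4.1}$$

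**Theorem B.** *If $B$ is invertible, there is a finite free quasi-syntomic $R$-algebra $E$ of rank $p^h$, with a bijection $\mathrm{Sol}_c(S)\cong\operatorname{Hom}_R(E,S)$ natural in the qrsp $R$-algebra $S$. The tangent spaces of the geometric fibres of $E$ in characteristic $p$ have dimension $r$.*

In §§4.1–4.3 we compare $\mathrm{Sol}_c$ with a polynomial system when $R$ and $S$ are $p$-torsion-free. In §4.4 we remove that hypothesis. Invertibility of $B$ is needed only in §4.5.

### 4.1. Tilting to second order

Let $S$ be qrsp and $p$-torsion-free, and put $D=\Delta_S/p$. By (P3), $\Delta_S/d$ is $p$-torsion-free. Hence so is $\Delta_S$, and $D$ is $t$-torsion-free and $t$-adically complete. In $D$ we have $d=t^p$. Define ideals
$$\mathfrak j=\{X\in S:X^p\in pS\},\qquad \mathfrak n=\{x\in D:x^p\in t^pD\},\qquad \mathfrak n_2=\{x\in D:x^p\in t^{2p}D\}.$$
By (P3), $N_S/p=\ker(\theta:D\to S/p)=\mathfrak n$. Note that $p\in\mathfrak j^2$, $t^p\in\mathfrak n_2$ and $\mathfrak n^2\subset\mathfrak n_2$.

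Define $\sigma:S^\flat\to S$ by $\sigma(a)=(a^{1/p})^\sharp$. This map is multiplicative, and modulo $p$ it is a surjective ring homomorphism. We have $\sigma(t)=\pi$, and $\iota\sigma(a)=a$ in $D/t^p$.

**Lemma 4.1.** *The map $\iota$ induces an isomorphism $S/\mathfrak j^2\cong D/\mathfrak n_2$, under which $\mathfrak j$ corresponds to $\mathfrak n$. If $X\in\mathfrak j$ and $x\equiv\iota X \pmod{\mathfrak n_2}$, then*
$$x^p/t^p\equiv\iota(X^p/p)\pmod{\mathfrak n_2}.$$

*Proof.* Let $J=\ker(\theta:S^\flat\to S/p)=\sigma^{-1}(\mathfrak j)$. The kernel of $\sigma \bmod p$ is $\varphi(J)\subset J^2$. So $\sigma$ induces $S^\flat/J^2\cong S/\mathfrak j^2$.

By (P3), the map $x\mapsto x^p/t^p$ embeds $\mathfrak n/\mathfrak n_2$ in $\mathrm{Fil}_1/p\subset D/t^p$. By (P4), its composite with $J/J^2\to\mathfrak n/\mathfrak n_2$ is a bijection onto $\mathrm{Fil}_1/p$. Thus $J/J^2\cong\mathfrak n/\mathfrak n_2$. Since $S^\flat/J=D/\mathfrak n$, we get $S^\flat/J^2\cong D/\mathfrak n_2$. This proves the first assertion.

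Choose $\tilde x,u\in\Delta_S$ lifting $\iota X$ and $\iota(X^p/p)$. Then $\tilde x^p-pu=dy$ for some $y\in\Delta_S$. In any $\delta$-ring, $\delta(a^p-pb)\equiv-b^p \pmod p$. Apply this to $\tilde x^p-pu$ and to $d=[t]^p-p$. The identity $\delta(dy)=\delta(d)y^p+\varphi(d)\delta(y)$ then gives
$$-u^p=-y^p+t^{p^2}\delta(y)\quad\text{in }D.$$
Hence $y-u\in\mathfrak n_2$. Finally, $y=\tilde x^p/t^p$ in $D$, and changing $\tilde x$ by an element of $\mathfrak n_2$ changes this by an element of $t^pD\subset\mathfrak n_2$. $\square$

For odd $p$ this precision would suffice. To include $p=2$, we shrink the two ideals slightly.

A *point* of $S$ is a map $\nu:S\to\mathcal O_C$, where $C$ is a complete algebraically closed extension of $\mathbb Q_p$. It induces $\nu:D\to\mathcal O_C^\flat$. We norm $\mathcal O_C^\flat$ by $|a|=|\sigma(a)|$ and put $\rho=|\pi|^2=|t|^2$, so that $|p|\le\rho$. We need two elementary facts.

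**(N1)** *If $u\in S$ and $|\nu u|<1$ for all points $\nu$, then $u$ is nilpotent modulo $p$.* Otherwise $S[1/u]^\wedge_p[1/p]$ is a nonzero Banach algebra. It has a bounded multiplicative seminorm [Be, Thm. 1.2.1], and this gives a point with $|\nu u|=1$.

**(N2)** *If $a,e\in\mathcal O_C^\flat$ and $|e|<1$, then $|\sigma(a+e)-\sigma(a)-\sigma(e)|<|p|$.* To see this, raise the congruence $\sigma((a+e)^{1/p})\equiv\sigma(a^{1/p})+\sigma(e^{1/p}) \pmod p$ to the $p$-th power. In particular, for all $a,a'\in\mathcal O_C^\flat$, we have $|a-a'|<\rho$ if and only if $|\sigma a-\sigma a'|<\rho$.

Define ideals
$$\mathfrak a=\{X\in\mathfrak j^2:|\nu X|<\rho\text{ for all }\nu\},\qquad \mathfrak b=\{x\in\mathfrak n_2:|\nu x|<\rho\text{ for all }\nu\}.$$
They are functorial in $S$. They contain $\pi^3$ and $t^3$ respectively, so they are open and closed. For $x\in D$ and $X\in S$, write $x\sim X$ if

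- **(i)** $x\equiv\iota X\pmod{\mathfrak n_2}$, and
- **(ii)** $|\sigma(\nu x)-\nu X|<\rho$ for every point $\nu$.

**Lemma 4.2.** *The relation $\sim$ defines a natural bijection of sets $D/\mathfrak b\cong S/\mathfrak a$. It takes $\mathfrak n/\mathfrak b$ onto $\mathfrak j/\mathfrak a$.*

*Proof.* Suppose $x\sim X$. By Lemma 4.1 and (N2), we have $x'\sim X$ exactly when $x'-x\in\mathfrak b$, and $x\sim X'$ exactly when $X'-X\in\mathfrak a$. Also $a\sim\sigma(a)$ for $a\in S^\flat$. So it suffices to show that $S^\flat$ maps onto both quotients.

Let $x\in D$. After subtracting an element of $S^\flat$, we may assume $x^p=t^{2p}y$ with $y\in D$. Choose $a\in S^\flat$ with $y-a^p\in\mathfrak n$. Then $(x-t^2a)^p\in t^{2p}\mathfrak n$, so $x-t^2a\in\mathfrak b$.

Let $X\in S$. Write $X=\sigma(a)+\pi^2Y$, and choose $a'$ with $\sigma(a')\equiv Y \pmod p$. Then $X-\sigma(a+t^2a')\in\mathfrak a$ by (N2).

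The last assertion follows from (i). $\square$

### 4.2. The polynomial system

Assume that $R$ is $p$-torsion-free. Put $b_{i0}=c_i$ and $z_0=Z_0=1$, and recall that $n_0=0$. By the proof of Lemma 4.2, we can choose $a_{ij}\in R^\flat$ with $a_{ij}\equiv b_{ij}\pmod{\mathfrak b}$. Put $\beta_{ij}=\sigma(a_{ij}^{1/p})\in R$. For $1\le i\le h$ define
$$g_i(z)=\sum_{j=0}^hb_{ij}\,\frac{z_j^p}{t^{pn_j}},\qquad\quad f_i(Z)=\Big(\sum_{j=0}^h\beta_{ij}\frac{Z_j}{\pi^{n_j}}\Big)^p=\sum_{j=0}^h\beta_{ij}^p\,\frac{Z_j^p}{p^{n_j}}+q_i(Z).$$
The mixed multinomial coefficients are divisible by $p=\pi^p$. Hence $q_i$ is a polynomial over $R$, and
$$q_i\in(\pi,Z_1,\dots,Z_r)^p,\qquad q_i\bmod\pi\ \text{ is a form of degree $p$ in }Z_1,\dots,Z_r.\tag{4.2}$$

For a $p$-torsion-free qrsp $R$-algebra $S$, we obtain maps
$$g:\mathfrak n^r\times D^{h-r}\to D^h,\qquad f:\mathfrak j^r\times S^{h-r}\to S^h.$$
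The fixed points of $g$ are exactly $\mathrm{Sol}_c(S)$.

**Lemma 4.3.** *If $z\sim Z$ coordinatewise, then $g(z)\sim f(Z)$.*

*Proof.* We may replace $b_{ij}$ by $a_{ij}$. Condition (i) follows from Lemma 4.1, because $\beta_{ij}^p=\sigma(a_{ij})$ and $q_i(Z)\in\mathfrak j^2$.

For (ii), we may assume $S=\mathcal O_C$. The elements $w_j=z_j/t^{n_j}$ and $W_j=Z_j/\pi^{n_j}$ are integral, and $|\sigma(w_j)-W_j|<|\pi|$. Since $\sigma$ is additive modulo $p$,
$$\Big|\sigma\Big(\sum_j a_{ij}^{1/p}w_j\Big)-\sum_j\beta_{ij}W_j\Big|<|\pi|.$$
The $p$-th powers of the two terms are $\sigma(g_i(z))$ and $f_i(Z)$. They therefore differ by an element of norm less than $|p|\le\rho$. $\square$

Thus $g$ and $f$ induce maps modulo $\mathfrak b$ and $\mathfrak a$, and Lemma 4.2 identifies these induced maps.

### 4.3. Hensel's lemma

**Lemma 4.4.** *Let $S$ be a $p$-torsion-free qrsp $R$-algebra.*

*(a) If $z\equiv g(z)+y\pmod{\mathfrak b}$ with $y\in D^h$, there is a unique $z'\equiv z\pmod{\mathfrak b}$ with $z'=g(z')+y$.*

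*(b) If $Z\equiv f(Z)+Y\pmod{\mathfrak a}$ with $Y\in S^h$, there is a unique $Z'\equiv Z\pmod{\mathfrak a}$ with $Z'=f(Z')+Y$.*

*Proof.* (a) We have $g(z+\epsilon)=g(z)+L\epsilon$, where $L=B\Phi$ is additive. Let $\epsilon\in\mathfrak b^h$ and write $\epsilon_j^p=t^{2p}u_j$. Then $|\nu u_j|<1$ for all $\nu$. By (N1), $\theta(u_j)\in S/p$ is nilpotent. So the ideal $\mathfrak u=(u_1,\dots,u_h)$ is nilpotent modulo $t$. By induction, $L^m\epsilon$ has coordinates in $t^2\mathfrak u^m\subset\mathfrak b$ for $m\ge1$. Hence $L^m\epsilon\to0$, and $1-L$ is bijective on $\mathfrak b^h$, with inverse $\sum_mL^m$.

(b) Put $\gamma(X)=X^p/p$ for $X\in\mathfrak j$. Then
$$\gamma(X+X')-\gamma(X)-\gamma(X')\in XX'S,\qquad\gamma(XX')=p\,\gamma(X)\gamma(X').$$
Let $\mathfrak i\subset\mathfrak j$ be a finitely generated ideal containing $\pi$. Its powers define the $p$-adic topology. The two identities give $\gamma(\mathfrak i^n)\subset p^{n-1}S+\mathfrak i^{n+1}$. Since $p\in\pi^2S$, it follows that
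$$\gamma(\mathfrak i^2)\subset\pi^2S+\mathfrak i^3,\qquad\gamma(\mathfrak i^n)\subset\mathfrak i^{n+1}\quad(n\ge3).\tag{4.3}$$
Suppose $X\in S^h$ has its first $r$ coordinates in $\mathfrak i$, and $\epsilon$ has coordinates in $\mathfrak i^n$ with $n\ge2$. Then (4.2) gives
$$f_i(X+\epsilon)-f_i(X)\equiv\sum_{j=1}^r\beta_{ij}^p\,\gamma(\epsilon_j)\pmod{\mathfrak i^{n+1}}.\tag{4.4}$$

The map $f_Y=f+Y$ preserves the coset $Z+\mathfrak a^h$, by Lemma 4.3. Take $Z',Z''$ in this coset. We claim that
$$\epsilon^{(m)}=f_Y^m(Z')-f_Y^m(Z'')\longrightarrow0.$$

Choose $\mathfrak i$ containing $Z_1,\dots,Z_r$ and large enough that $Z'-Z$, $Z''-Z$ and $f_Y(Z)-Z$ have coordinates in $\mathfrak i^2$. By (4.3) and (4.4), all iterates of $Z'$ and $Z''$ are congruent to $Z$ modulo $\mathfrak i^2$, and
$$\epsilon^{(1)}_j\equiv\pi^2u_j\pmod{\mathfrak i^3}$$
for some $u_j\in S$.

We have $\epsilon_j^{(1)}\in\mathfrak a$, and elements of $\mathfrak i^3$ have norm at most $|\pi|^3$ at every point. So $|\nu u_j|<1$ for all $\nu$. By (N1), the ideal $\mathfrak u=(u_1,\dots,u_h)$ is nilpotent modulo $p$.

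Since $\gamma(\pi^2u)=pu^p$, induction using (4.4) shows that $\epsilon^{(m)}$ has coordinates in $\pi^2\mathfrak u^m+\mathfrak i^3$. For large $m$ this ideal is $\mathfrak i^3$. From then on, each iteration gains a power of $\mathfrak i$, by (4.3) and (4.4). This proves the claim.

Taking $Z''=f_Y(Z')$ shows that the iterates converge to a fixed point in the closed coset. The claim also shows that this fixed point is unique. $\square$

For $p$-torsion-free $S$, we now have a natural bijection between the fixed points of $g$ and those of $f$.

### 4.4. Rings with $p$-torsion

Keep $R$ $p$-torsion-free, but let $S$ be any qrsp $R$-algebra. We record division by $p$ with extra variables:
$$P'(S)=\{(Z,U)\in S^h\times S^h:\ Z_j^p=p^{n_j}U_j\text{ for all }j\},$$
$$f_i(Z,U)=\beta_{i0}^p+\sum_{j=1}^h\beta_{ij}^pU_j+q_i(Z),\qquad \mathrm{Sol}'(S)=\{(Z,U)\in P'(S):Z=f(Z,U)\}.$$
For $p$-torsion-free $S$, we have $P'(S)=\mathfrak j^r\times S^{h-r}$, and $f$ is the map of §4.2.

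**Lemma 4.5.** *There is a functorial simplicial resolution $S_\bullet\to S$ by $p$-torsion-free qrsp $R$-algebras. The induced maps $\Delta_{S_\bullet}\to\Delta_S$, $P(S_\bullet)\to P(S)$ and $P'(S_\bullet)\to P'(S)$ are weak equivalences.*

*Proof.* Consider the functor from qrsp $R$-algebras to pairs of sets
$$S\longmapsto\big(W(S^\flat),\ \ker(\theta:W(S^\flat)\to S)\big).$$
An element of $W(S^\flat)$ is uniquely of the form $\sum_ip^i[x_i]$ with $x_i\in\varprojlim_{x\mapsto x^p}S$. So the functor has a left adjoint. It sends $(I,I')$ to the $p$-adically complete $R$-algebra with generators $x_{\alpha,i}^{1/p^\infty}$, for $\alpha\in I\sqcup I'$ and $i\ge0$, and relations
$$x_{\alpha,0}=-\sum_{i\ge1}p^ix_{\alpha,i}\qquad(\alpha\in I').$$
Modulo $p^n$, this algebra is obtained from a polynomial ring over $R/p^n$ by successively adjoining $p$-th roots. So it is flat and ind-syntomic over $R/p^n$. Frobenius is surjective on it modulo $p$. It is therefore qrsp and $p$-torsion-free.

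Let $S_\bullet\to S$ be the standard simplicial object of this adjunction. Applying the right adjoint to it gives a homotopy equivalence. Since $S=W(S^\flat)/\ker\theta$, and likewise for each $S_n$, the map $S_\bullet\to S$ is a weak equivalence.

By (P1), $\Delta_{S_\bullet}\to\Delta_S$ is a weak equivalence. No completion is needed here, since a complex of derived complete modules is derived complete. Taking kernels of $\theta$ gives the assertion for $P$.

Finally, up to the sign of $U$, the set $\{(X,U):X^p=pU\}$ is the kernel of the ghost homomorphism $W_2(S)\to S$, $(X,U)\mapsto X^p+pU$. This homomorphism is onto for qrsp rings, and $W_2(S)=S^2$ as a set. So the kernel for $S_\bullet$ resolves the kernel for $S$. This gives the assertion for $P'$. $\square$

**Proposition 4.6.** *There is a natural bijection $\mathrm{Sol}_c(S)\cong\mathrm{Sol}'(S)$ for all qrsp $R$-algebras $S$.*

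*Proof.* Put $D_\bullet=\Delta_{S_\bullet}/p$. Consider the two pairs of maps of simplicial sets
$$(z,g):P(S_\bullet)/p\rightrightarrows D_\bullet^h,\qquad (Z,f):P'(S_\bullet)\rightrightarrows S_\bullet^h.\tag{4.5}$$
By Lemmas 4.2 and 4.3, their reductions modulo $\mathfrak b$ and $\mathfrak a$ are isomorphic as pairs of maps of simplicial sets.

These reductions do not change the homotopy equalizers. Indeed, the homotopy equalizer of two maps into a simplicial abelian group is the homotopy fibre of their difference over $0$. By Lemma 4.4, each difference map is the pullback of its reduction, along $D_\bullet^h\to(D_\bullet/\mathfrak b)^h$ or $S_\bullet^h\to(S_\bullet/\mathfrak a)^h$ respectively. These are surjections of simplicial groups, hence Kan fibrations. So the two pairs in (4.5) have naturally weakly equivalent homotopy equalizers.

By Lemma 4.5, the homotopy equalizer of the second pair is equivalent to the set $\mathrm{Sol}'(S)$.

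The homotopy equalizer of the first pair is the homotopy fibre over $c$ of the homomorphism $\lambda:P(S_\bullet)/p\to D_\bullet^h$. On $\pi_0$ this homomorphism is $P(S)/p\to(\Delta_S/p)^h$. On $\pi_1$ it is $P(S)[p]\to\Delta_S[p]^h$, which is bijective by (4.1). So $\pi_0$ of the homotopy fibre is $\mathrm{Sol}_c(S)$. $\square$

### 4.5. Proof of Theorem B

Let $R$ be any qrsp ring. By Lemma 4.5, applied over $O$, there is a $p$-torsion-free qrsp ring $\tilde R\to R$ such that $\Delta_{\tilde R}\to\Delta_R$ is onto. Lift $B$ and $c$ arbitrarily, and apply Proposition 4.6 over $\tilde R$. It remains to represent $\mathrm{Sol}'$ on $R$-algebras.

In $R/p$ we have $\beta_{ij}^{p^2}=\theta(b_{ij})$. So the matrix $(\beta_{ij}^p)_{1\le i,j\le h}$ is invertible over $R$, and we can solve $Z=f(Z,U)$ for $U$:
$$U=\ell(Z):=(\beta_{ij}^p)^{-1}\big(Z_i-\beta_{i0}^p-q_i(Z)\big)_i.$$
Thus $\mathrm{Sol}'$ is represented by the $p$-adic completion
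$$E=\Big(R[Z_1,\dots,Z_h]\big/\big(Z_j^p-p^{n_j}\ell_j(Z)\big)_{1\le j\le h}\Big)^\wedge.$$

Modulo $\pi$, the first $r$ equations are $Z_j^p=0$. By (4.2), the other equations express $Z_j^p$ as a polynomial of degree at most one in $Z_{r+1},\dots,Z_h$. So $E/\pi$ is free on the $p^h$ monomials with all exponents less than $p$.

It follows that $E/p^n$ is finite over $R/p^n$. It is cut out by $h$ equations in $h$ variables, so it is a relative global complete intersection. It is therefore syntomic [St, Tag 00SW], and free on the same monomials. Hence $E$ is finite free of rank $p^h$ and quasi-syntomic over $R$.

At a geometric point of characteristic $p$, the first $r$ equations have zero differential. The $q_i$ also have zero differential there, since $Z_1=\dots=Z_r=0$. So the differentials of the other $h-r$ equations are, up to sign, rows of an invertible matrix. The tangent space therefore has dimension $r$. $\square$

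## 5. The $p$-divisible group of a module

Let $R$ be qrsp, and let $M$ have a normal basis $e_1,\dots,e_h$ of type $r$. Write $e_i=\sum_jb_{ij}e'_j$, so that $B=(b_{ij})$ is invertible. A linear map $M\to\Delta_S$, $e_j\mapsto z_j$, commutes with $\varphi$ exactly when $z\in P(S)$ and $z=B\Phi(z)$. Thus
$$\operatorname{Hom}_\varphi(M,\Delta_S)=\ker\lambda.$$

**Proposition 5.1.** *There is a $p$-divisible group $G_M$ over $R$, of height $h$ and dimension $r$, with*
$$T_pG_M(S)=\operatorname{Hom}_\varphi(M,\Delta_S)$$
*naturally in all qrsp $R$-algebras $S$. Its formation commutes with base change to any qrsp $R$-algebra.*

*Proof.* Let $\mathcal C(S)=[P(S)\xrightarrow{\lambda}\Delta_S^h]$, in degrees $0$ and $1$. Put
$$G_n(S)=H^0\big(\mathcal C(S)\otimes^L\mathbb Z/p^n\big)=\frac{\{(z,y)\in P(S)\oplus\Delta_S^h:\ \lambda z=p^ny\}}{\{(p^nw,\lambda w):\ w\in P(S)\}}.$$
By (4.1), $G_1=\mathrm{Sol}_0$ and $H^{-1}(\mathcal C\otimes^L\mathbb Z/p)=0$. By induction, $H^{-1}(\mathcal C\otimes^L\mathbb Z/p^n)=0$ for all $n$.

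The functors $\Delta_S$ and $S$ satisfy cohomological descent, so $N_S$ and $\mathcal C(S)$ do too. Hence the $G_n$ are sheaves on qrsp $R$-algebras. We have exact sequences
$$0\to G_m\to G_{m+n}\to G_n.\tag{5.1}$$
Since $\mathcal C(S)$ is derived $p$-complete, $\varprojlim G_n=\ker\lambda$.

The fibre of $G_{n+1}\to G_n$ over the class of $(z,y)$ in $G_n(S)$ is the functor $\mathrm{Sol}_{-y}$ on qrsp $S$-algebras. Explicitly, send a solution $w$, with $\lambda w+y=py'$, to $(z+p^nw,y')$. This map is well defined by (4.1), and it is onto the fibre. It is also $G_1$-equivariant, and $G_1$ acts simply transitively on both sets when they are nonempty. So it is bijective.

We now show by induction, starting from $G_0=0$, that $G_n$ is represented by a finite locally free quasi-syntomic $R$-algebra $E_n$. Given $E_n$, choose a qrsp cover $E_n\to S$. By Theorem B, the pullback of $G_{n+1}\to G_n$ to $S$ is represented by a finite free quasi-syntomic $S$-algebra of rank $p^h$. By Yoneda's lemma, this algebra carries a descent datum. It descends to a finite locally free quasi-syntomic $E_n$-algebra $E_{n+1}$ of rank $p^h$. This represents $G_{n+1}$, since both functors are sheaves.

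So $G_n$ is a finite locally free group scheme of order $p^{nh}$, and the last map in (5.1) is a quasi-syntomic cover. The kernel of that map is quasi-syntomic over $R$ and has the same qrsp points as $G_m$, so it equals $G_m$. Multiplication by $p^m$ on $G_{m+n}$ is the composite $G_{m+n}\twoheadrightarrow G_n\hookrightarrow G_{m+n}$. Thus the $G_n$ form a $p$-divisible group $G_M$ of height $h$, with Tate module $\ker\lambda$.

The dimension is $r$ by the last assertion of Theorem B, applied to $G_1$. Compatibility with base change is clear from the definition of $G_n(S)$. $\square$

## 6. Proof of Theorem A

Let $R$ be quasi-syntomic and $\mathcal M\in\mathrm{DM}^{\rm adm}(R)$. By Lemma 2.2 and Proposition 5.1, the sheaf $\mathcal Hom_\varphi(\mathcal M,\mathcal O^{\rm pris})$ is locally the Tate module of a $p$-divisible group. Since $T_p$ is fully faithful and $p$-divisible groups descend, there is a functorial $p$-divisible group $\mathcal G(\mathcal M)$ over $R$ with
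$$T_p\mathcal G(\mathcal M)=\mathcal Hom_\varphi(\mathcal M,\mathcal O^{\rm pris}).$$
Together with (2.2), evaluation defines natural maps
$$\eta_{\mathcal M}:\mathcal M\to\mathcal M(\mathcal G(\mathcal M)),\qquad \varepsilon_G:G\to\mathcal G(\mathcal M(G)),$$
and these satisfy
$$\mathcal M(\varepsilon_G)\circ\eta_{\mathcal M(G)}=\mathrm{id}.\tag{6.1}$$
We show that both are isomorphisms. This is a local question, so we assume that $R$ is qrsp and that $\mathcal M$ comes from a module $M$ with a normal basis of type $r$.

**The map $\eta$.** Write $T_pG_M=\operatorname{Spf}H$. Then $\eta:M\to M(G_M)\subset\Delta_H$ is the tautological element of $T_pG_M(H)=\operatorname{Hom}_\varphi(M,\Delta_H)$. By Propositions 3.1 and 5.1, it is a map between projective modules of rank $h$, and it commutes with base change to any qrsp $R$-algebra.

By Lemma 2.1, we may therefore assume that $R=k$ is an algebraically closed field of characteristic $p$. Let $C$ be a completed algebraic closure of $W(k)[1/p]$, and choose a map $O\to\mathcal O_C$. The matrix $B$ lifts along the surjection of local rings $W(\mathcal O_C^\flat)\to W(k)$. So it suffices to treat $R=\mathcal O_C$.

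In this case $\operatorname{Hom}_\varphi(M,W(\mathcal O_C^\flat))=T_pG_M(\mathcal O_C)$ is free of rank $h$ over $\mathbb Z_p$. Let $u_1,\dots,u_h$ be a basis. The reductions $\bar u_i:M\to C^\flat$ are linearly independent over $\mathbb F_p$, because $W(\mathcal O_C^\flat)$ is $p$-torsion-free.

They are then independent over $C^\flat$. Otherwise, take a shortest relation $\sum a_i\bar u_i=0$ with one coefficient equal to $1$. Evaluating it on $\varphi(m)$ for $m\in M$, and taking $p$-th roots, gives $\sum a_i^{1/p}\bar u_i=0$. Minimality forces all $a_i\in\mathbb F_p$, a contradiction.

Every $u_i$ factors through $\eta$. Hence $\eta\otimes C^\flat$ is injective, and $x=\det\eta\bmod p$ is a nonzero element of $\mathcal O_C^\flat$. By Propositions 3.2 and 5.1, both $M$ and $M(G_M)$ have normal bases of type $r$. Taking determinants in $\varphi\eta=\eta\varphi$ gives
$$t^{pr}x^p=(\text{unit})\cdot t^{pr}x.$$
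So $x$ is a unit, and $\eta$ is an isomorphism.

**The map $\varepsilon$.** By (6.1), $M(\varepsilon_G)$ is an isomorphism. It remains to show that a homomorphism $\alpha:G\to G'$ is an isomorphism whenever $M(\alpha)$ is.

A map of finite locally free schemes is an isomorphism if it is one on the geometric fibres at closed points. So we may again assume that $R$ is an algebraically closed field of characteristic $p$. By Proposition 3.2, the first term of (3.1) is the image of $\varphi$. Thus $M(\alpha)$ induces isomorphisms on both outer terms of (3.1).

This means that $\alpha$ and $\alpha^\vee$ induce isomorphisms on Lie algebras. They therefore induce isomorphisms on identity components, which are formal Lie groups. In particular $\alpha^\vee$ is an isomorphism on multiplicative parts, so $\alpha$ is an isomorphism on étale quotients. By the connected–étale sequence, $\alpha$ is an isomorphism.

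Thus $\mathcal M$ and $\mathcal G$ are quasi-inverse. This proves Theorem A. $\blacksquare$

## References

- [Ab] V. Abrashkin, *Group schemes of period $p>2$*, Proc. London Math. Soc. 101 (2010); *Group schemes of period 2*, arXiv:1110.6828.
- [ALB] J. Anschütz, A.-C. Le Bras, *Prismatic Dieudonné theory*, Forum Math. Pi 11 (2023), e2; arXiv:1907.10525.
- [Be] V. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, Amer. Math. Soc., 1990.
- [BL] B. Bhatt, J. Lurie, *Absolute prismatic cohomology*, arXiv:2201.06120.
- [BMS] B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral $p$-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).
- [Br] C. Breuil, *Groupes $p$-divisibles, groupes finis et modules filtrés*, Ann. of Math. 152 (2000).
- [BS] B. Bhatt, P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022).
- [Fa] G. Faltings, *Group schemes with strict $\mathcal O$-action*, Mosc. Math. J. 2 (2002).
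- [GM] Z. Gardner, K. Madapusi, *An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups*, arXiv:2412.10226.
- [HL] M. Hoff, E. Lau, *Sheared displays and $p$-divisible groups*, arXiv:2601.12565.
- [Il] L. Illusie, *Déformations de groupes de Barsotti–Tate (d'après A. Grothendieck)*, Astérisque 127 (1985).
- [La] E. Lau, *Dieudonné theory over semiperfect rings and perfectoid rings*, Compos. Math. 154 (2018).
- [Me] W. Messing, *The crystals associated to Barsotti–Tate groups*, Lecture Notes in Math. 264, Springer, 1972.
- [MM] K. Madapusi, S. Mondal, *Perfect $F$-gauges and finite flat group schemes*, arXiv:2509.01573.
- [Mo] S. Mondal, *Dieudonné theory via classifying stacks and prismatic $F$-gauges*, arXiv:2405.12967.
- [St] The Stacks Project.
- [SW] P. Scholze, J. Weinstein, *Berkeley lectures on $p$-adic geometry*, Ann. of Math. Studies 207, 2020.
- [Ta] J. Tate, *$p$-divisible groups*, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.
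- [Zi] T. Zink, *The display of a formal $p$-divisible group*, Astérisque 278 (2002).
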